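# Coherent chemical kinetics on reaction networks: The exact range of reaction operators for radical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radical pair that recombines at rates $k_S$ and $k_T$ loses singlet–triplet coherence at the rate $(k_S+k_T)/2$ according to Haberkorn, and at $k_S+k_T$ according to Jones and Hore. Chia *et al.* obtained the first value by composing two-site Kraus maps for a pair with a single configuration. We solve the problem for a pair moving over an arbitrary finite network of configurations. We derive the reaction operator to all orders in the local reaction rates and electronic couplings, with an error bound that is uniform in time and independent of the size of the network. For fast motion obeying detailed balance, irreversible elementary steps and no exchange coupling, the possible dephasing rates fill exactly the interval from $(k_S+k_T)/2$ to $k_S/(1+\kappa_S)+k_T/(1+\kappa_T)$. The transmission coefficients $\kappa_S$ and $\kappa_T$ are fixed by the population decay alone. The two rival operators are therefore the extremes of a single family. We also find the sharp upper limits for driven networks and for a reactive exchange coupling.

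## I. Introduction

The leading model of the avian compass is a chemical reaction between two radicals whose electron spins evolve coherently. Because recombination is spin selective, it removes singlet–triplet coherence as well as population. The superoperator describing both effects is called the reaction operator.

The conventional reaction operator is Haberkorn's [1]. Jones and Hore proposed an alternative with twice the dephasing rate [2], and an experiment by Maeda *et al.* favoured the conventional one [3]. Chia *et al.* then treated the reaction as a quantum walk [4]. They described each elementary step by a two-site Kraus map and recovered Haberkorn's operator by composing the maps.

That derivation applies to a pair with one configuration. Real pairs move among conformations of very different reactivity, and an experiment sees only their sum. Jones, Maeda and Hore showed that two or three configurations can already turn elementary Haberkorn steps into the Jones–Hore operator [5]. This leaves open which reaction operators a general network can produce, and whether the observed kinetics restrict the choice.

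We answer both questions. Every sufficiently fast network reduces to an operator with four real parameters, with an explicit error (Result 1). Our main result is the exact range of its dephasing rate under detailed balance (Result 2). The derivation of Ref. [4] is the one-configuration case, in which the range shrinks to a point.

Section II reviews earlier operators. Section III defines the networks and collects the tools used in Sec. IV to derive the two results. Section V discusses experiment and relaxes the assumptions, and Sec. VI summarises. Two longer proofs are given in the appendices.

## II. Reaction operators in the literature

### A. The standard radical-pair reaction

Let $Q_S$ and $Q_T=1-Q_S$ be the singlet and triplet projectors on the space of the two electron spins and $Z$ nuclear spin states. With $\hbar=1$, the unrecombined pairs obey $\dot\rho=-i[H,\rho]+\mathcal L\rho$, where $H$ is the spin Hamiltonian. We consider reaction operators of the form

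$$
\mathcal L\rho=-i[\omega Q_S,\rho]-\tfrac12\{k_SQ_S+k_TQ_T,\rho\}-k_d\,(Q_S\rho Q_T+Q_T\rho Q_S). \tag{1}
$$

Here $\omega$ is an exchange shift, and singlet–triplet coherences decay at the rate

$$
\Gamma=\tfrac12(k_S+k_T)+k_d . \tag{2}
$$

### B. Proposed reaction operators

#### 1. Theoretical models

References [1,4] have $\omega=k_d=0$, while Ref. [2] has $\omega=0$ and $k_d=(k_S+k_T)/2$. Open-system and encounter models allow other values of $k_d$, set by the parameters of a model interaction [6,7].

Closest to our setting is Ref. [5]. It obtains both operators as limits of two- and three-configuration schemes, and observes that intermediate parameters give intermediate behaviour. Shushin analysed reaction and dephasing for diffusing pairs [8].

Fay, Lindoy and Manolopoulos derived Eq. (1) from an electron-transfer Hamiltonian [9]. They found $\omega$ at second order in the electronic coupling and $k_d$ at fourth order.

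To our knowledge, neither a sharp range of $\Gamma$ for general networks nor an error bound valid at arbitrary local reactivity has been given.

#### 2. Experimental discrimination

Maeda *et al.* studied a molecular triad with $k_T\ll k_S$ [3]. Over part of the temperature range, the measured dephasing rate was below the Jones–Hore prediction. Other mechanisms add to the dephasing, so such a measurement bounds $\Gamma$ from above.

## III. Reaction networks

### A. Elementary processes

The molecule has configurations $x=1,\dots,N$. It hops from $x$ to $y$ at rate $w_{yx}$, leaving its other degrees of freedom unchanged. The hopping is irreducible, with stationary distribution $\pi$.

Each configuration has electronic levels $|0\rangle,\dots,|m\rangle$ with projectors $P_j$. Level $0$ is the radical pair and the others are short-lived intermediates. The state $\rho_x$ in configuration $x$ acts on the product of the electronic and spin spaces, and obeys

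$$
\begin{aligned}
\dot\rho_x={}&\sum_{y\ne x}(w_{xy}\rho_y-w_{yx}\rho_x)-i[P_0\otimes H,\rho_x]-i\sum_{\alpha=S,T}[W_x^\alpha\otimes Q_\alpha,\rho_x]\\
&-\tfrac12\sum_{\alpha=S,T}\{D_x^\alpha\otimes Q_\alpha,\rho_x\}+\sum_jq_{xj}\big(P_j\rho_xP_j-\tfrac12\{P_j,\rho_x\}\big).
\end{aligned}\tag{3}
$$

The last three terms are the processes used in Ref. [4]: coherent coupling, amplitude damping into discarded products, and dephasing. The $W_x^\alpha$ are arbitrary Hermitian matrices, $D_x^\alpha=\sum_jD^\alpha_{xj}P_j$, and $D^\alpha_{xj},q_{xj}\ge0$.

We write $a_x=D^S_{x0}$ and $b_x=D^T_{x0}$ for the local recombination rates, and $J_x=\langle0|W_x^S-W_x^T|0\rangle$ for the local exchange splitting. A network without intermediates ($m=0$) is called *kinetic*.

The pair is created with its configuration in the stationary state, and the configuration is not observed:

$$
\rho_x(0)=\pi_xP_0\otimes\rho_0,\qquad \rho(t)=\sum_x\langle0|\rho_x(t)|0\rangle . \tag{4}
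$$

For functions of $x$, let $\langle g\rangle=\sum_x\pi_xg_x$ and $\langle g,g'\rangle=\langle\bar gg'\rangle$. In terms of $u_x=\rho_x/\pi_x$, the hopping is generated by $-A$, where

$$
(Ag)_x=\sum_{y\neq x}\frac{w_{xy}\pi_y}{\pi_x}(g_x-g_y). \tag{5}
$$

Detailed balance means that $A$ is self-adjoint. We assume that the intermediates decay, and let $\gamma>0$ be the largest number such that

$$
{\rm Re}\langle g,Ag\rangle\ge\gamma\,\langle|g-\langle g\rangle|^2\rangle\ \ \text{for all }g,\qquad D^\alpha_{xj}\ge2\gamma\ \ \text{for }j\ge1. \tag{6}
$$

For a kinetic network with detailed balance, $\gamma$ is the spectral gap of the hopping.

### B. Effective rates

Set $H=0$. Equation (3) becomes $\dot u=-Mu$, and the four spin blocks $Q_\alpha uQ_\beta$ decouple. On each block, $M$ acts as an operator $M_{\alpha\beta}$ on the configuration and electronic indices only.

Give these indices the inner product $\sum_x\pi_x{\rm Tr}\,u_x^\dagger u_x'$, and let $e_0$ be the constant function $P_0$. Appendix A shows that

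$$
M_{\alpha\beta}f=r_{\alpha\beta}\,e_0,\qquad\langle e_0,f\rangle=1 \tag{7}
$$

has a unique solution $(f,r_{\alpha\beta})$, and that ${\rm Re}\,r_{\alpha\beta}\ge0$. Hermitian conjugation gives $r_{\beta\alpha}=\bar r_{\alpha\beta}$. We define

$$
k_S=r_{SS},\qquad k_T=r_{TT},\qquad\Gamma+i\omega=r_{ST}.
$$

These rates are observable. For $H=0$ we have $Q_\alpha\rho(t)Q_\beta=c_{\alpha\beta}(t)\,Q_\alpha\rho_0Q_\beta$ with scalar decay curves $c_{\alpha\beta}$. Whenever ${\rm Re}\,r_{\alpha\beta}>0$,

$$
1/r_{\alpha\beta}=\int_0^\infty c_{\alpha\beta}(t)\,dt . \tag{8}
$$

In particular, $k_S$ and $k_T$ are inverse mean lifetimes.

For a kinetic network, define $k[v]$ by $(A+v)f=k[v]$ with $\langle f\rangle=1$. Then

$$
k_S=k[a],\qquad k_T=k[b],\qquad\Gamma+i\omega=k\big[\tfrac12(a+b)+iJ\big]. \tag{9}
$$

The initial slopes of $c_{SS}$ and $c_{TT}$ are $-K_S$ and $-K_T$, where $K_S=\langle a\rangle$ and $K_T=\langle b\rangle$. The *transmission coefficients* are $\kappa_\alpha=k_\alpha/K_\alpha$, with $\kappa_\alpha=1$ for an absent channel.

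### C. Two variational principles

The following principles are familiar from reversible Markov chains and from reactions in fluctuating environments [10,11]. We include their short proofs. Assume detailed balance and $v\ge0$, and write $k=k[v]$.

If $\langle g\rangle=1$, then $\langle g-f,(A+v)f\rangle=0$. Therefore

$$
\langle g,(A+v)g\rangle=k+\langle g-f,(A+v)(g-f)\rangle . \tag{10}
$$

Taking $g=1$ shows that $\kappa_\alpha\le1$.

For the second principle let $v\not\equiv0$. Let $G\ge0$ be the inverse of $A$ on functions of mean zero, with $G1=0$. Then

$$
\frac1k=\min_\nu\Big\{\langle\nu,G\nu\rangle+\langle\nu^2/v\rangle\Big\}, \tag{11}
$$

where $\nu$ is real, has mean one, and vanishes wherever $v$ does.

To prove this, put $\nu_*=vf/k$. Averaging $(A+v)f=k$ gives $\langle\nu_*\rangle=1$, and applying $G$ gives $f=1-kG\nu_*$. Hence $G\nu_*+\nu_*/v=1/k$ on the support of $v$. So $\nu_*$ is a stationary point of the convex functional in Eq. (11), with value $1/k$.

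By irreducibility, $(A+v)^{-1}$ has positive entries, so $f>0$.

## IV. Radical-pair recombination on a network

### A. Reaction operator

Define

$$
\Lambda=\max\{k_S,k_T,|\Gamma+i\omega|\},\qquad h=2\|H\|,\qquad\epsilon=\frac{\Lambda+h}{\gamma}. \tag{12}
$$

**Result 1.** *For any network (3), let $\rho_{\rm eff}$ solve $\dot\rho=-i[H,\rho]+\mathcal L\rho$ with initial value $\rho_0$, where $\mathcal L$ is the operator (1) with the rates of Sec. III B. Then, in Hilbert–Schmidt norm,*

$$
\sup_{t\ge0}\|\rho(t)-\rho_{\rm eff}(t)\|_2\le4\epsilon\,\|\rho_0\|_2 . \tag{13}
$$

The proof is in Appendix A. The rates are a Schur complement of $M$, a standard construction in adiabatic elimination [12]. The point of Eq. (13) is that only the *effective* rates enter the error. The local rates, the exchange splittings and the electronic couplings may all be much larger than $\gamma$.

If the nuclear spins start maximally mixed and uncorrelated with the electrons, then $\|\rho_0\|_2\le Z^{-1/2}$. The spin space has dimension $4Z$, so the trace-norm error is at most $8\epsilon$. The nuclei thus enter the bound only through $h$.

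### B. Dephasing rate

In this subsection the network is kinetic, obeys detailed balance and has $J=0$. All dephasing then comes from recombination, as in Ref. [4]. Assume that at least one channel is present, and put

$$
\Gamma_*=\frac{k_S}{1+\kappa_S}+\frac{k_T}{1+\kappa_T},\qquad\delta=\frac{\Gamma_*}{2\gamma}. \tag{14}
$$

**Result 2.** *(i) Every such network satisfies*

$$
\frac{k_S+k_T}{2}\;\le\;\Gamma\;\le\;\frac{\Gamma_*}{1-\delta\ln(e/\delta)}, \tag{15}
$$

*where the upper bound requires $\delta<1$.*

*(ii) If $a$ and $b$ are proportional, which includes $k_T=0$, then for every $\gamma$*

$$
\Gamma\le\frac{\kappa_Tk_S+\kappa_Sk_T}{\kappa_S+\kappa_T}\le\Gamma_* . \tag{16}
$$

*The first inequality is an equality if only one configuration is reactive.*

*(iii) Prescribe $k_\alpha>0$ and $0<\kappa_\alpha<1$ for each channel present, and any $\Gamma\in[(k_S+k_T)/2,\Gamma_*]$. These values are the limit of a sequence of such networks with $\gamma\to\infty$ and at most five configurations.*

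For fast motion, the interval in (iii) is therefore the exact set of possible dephasing rates. It collapses to Haberkorn's value when both $\kappa_\alpha\to1$. Its upper end reaches the Jones–Hore value only when $\kappa_\alpha\to0$ for every channel present.

#### 1. Lower bound

Let $f_S$, $f_T$ and $f$ be the solutions belonging to the three rates in Eq. (9). Then

$$
\Gamma=\tfrac12\langle f,(A+a)f\rangle+\tfrac12\langle f,(A+b)f\rangle .
$$

Applying Eq. (10) to each term gives

$$
k_d=\tfrac12\langle f-f_S,(A+a)(f-f_S)\rangle+\tfrac12\langle f-f_T,(A+b)(f-f_T)\rangle\ge0 . \tag{17}
$$

This identity also holds for $J\ne0$, because $J$ drops out of ${\rm Re}\langle f,M_{ST}f\rangle$.

For $J=0$, it shows that $k_d=0$ exactly when $f_S=f_T$. If $k_T=0$ then $f_T=1$. In that case Haberkorn's rate is exact only when $a$ is independent of the configuration.

#### 2. Proportional rates

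Let $a=s_Sv$ and $b=s_Tv$. By Eq. (11),

$$
\psi(s)\equiv\frac{s}{k[sv]}=\min_\nu\big\{s\langle\nu,G\nu\rangle+\langle\nu^2/v\rangle\big\}. \tag{18}
$$

The right-hand side is a minimum of affine functions, so it is concave for $s\ge0$. At $s=0$ it equals $1/\langle v\rangle$ by the Cauchy–Schwarz inequality. Thus $\psi(s_\alpha)=1/(\kappa_\alpha\langle v\rangle)$, also for an absent channel.

Concavity at the midpoint of $s_S$ and $s_T$ gives

$$
\frac{K_S+K_T}{\Gamma}\ge\frac1{\kappa_S}+\frac1{\kappa_T}.
$$

This is the first inequality in Eq. (16), and the second follows from $\kappa_\alpha\le1$.

With one reactive configuration only one $\nu$ is admissible, so $\psi$ is affine and equality holds. This special case is the Collins–Kimball addition of transport and reaction times [13].

Applying Eq. (16) to each channel separately, we obtain

$$
k[a/2]+k[b/2]\le\Gamma_* . \tag{19}
$$

#### 3. Arbitrary rates

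We may now assume that both channels are present. Put $v_1=a/2$, $v_2=b/2$ and $v=v_1+v_2$, so that $\Gamma=k[v]$.

Split the minimiser of Eq. (11) as $\nu_*=p_1\nu_1+p_2\nu_2$, where $p_i\nu_i=v_if/\Gamma$ and $\langle\nu_i\rangle=1$. Then $\nu_i\ge0$, $p_i>0$ and $p_1+p_2=1$. Since $\langle\nu_*^2/v\rangle=\sum_ip_i^2\langle\nu_i^2/v_i\rangle$, we have

$$
\frac1\Gamma=p_1^2I_1+p_2^2I_2+2p_1p_2\langle\nu_1,G\nu_2\rangle,\qquad I_i=\langle\nu_i,G\nu_i\rangle+\langle\nu_i^2/v_i\rangle . \tag{20}
$$

Equation (11) gives $I_i\ge1/k[v_i]$.

It remains to bound the cross term. For any $\tau>0$,

$$
\langle\nu_1,G\nu_2\rangle=\int_0^\tau\big(\langle\nu_1,e^{-At}\nu_2\rangle-1\big)dt+\langle\nu_1,e^{-A\tau}G\nu_2\rangle\ge-\tau-e^{-\gamma\tau}\sqrt{I_1I_2}. \tag{21}
$$

For the integral we used the fact that $e^{-At}$ has nonnegative entries. For the last term we used $0\le e^{-A\tau}G\le e^{-\gamma\tau}G$ and the Cauchy–Schwarz inequality.

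Now $2p_1p_2\le1/2$ and $2p_1p_2\sqrt{I_1I_2}\le\sum_ip_i^2I_i$. Moreover, by Eq. (19),

$$
\sum_ip_i^2I_i\ge\sum_i\frac{p_i^2}{k[v_i]}\ge\frac1{k[v_1]+k[v_2]}\ge\frac1{\Gamma_*}.
$$

Equations (20) and (21) therefore give

$$
\frac1\Gamma\ge\frac{1-e^{-\gamma\tau}}{\Gamma_*}-\frac\tau2 .
$$

Choosing $\gamma\tau=\ln(1/\delta)$ proves the upper bound in Eq. (15).

#### 4. Attainability

Take the hopping rates $w_{yx}=\gamma\pi_y$. They obey detailed balance and have gap $\gamma$. Here $Ag=\gamma(g-\langle g\rangle)$, so $f=(k+\gamma)/(\gamma+v)$. The condition $\langle f\rangle=1$ becomes

$$
\frac{k[v]}{k[v]+\gamma}=\Big\langle\frac{v}{\gamma+v}\Big\rangle . \tag{22}
$$

Fix positive numbers $\mu_i$ and $\ell_i$. Give configuration $i$ the weight $\pi_i=\mu_i/(\gamma\ell_i)$ and the rate $a_i=\gamma\ell_i$. Put the remaining weight on one inert configuration. Then, as $\gamma\to\infty$,

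$$
K_S=\sum_i\mu_i,\qquad k[sa]\longrightarrow\sum_i\frac{\mu_is}{1+s\ell_i}. \tag{23}
$$

Use two reactive configurations, with $\ell_1=\lambda\ell_*$ and $\ell_2=\ell_*/\lambda$, where $\ell_*=1/\kappa_S-1$ and $0<\lambda<1$. Because $\ell_1<\ell_*<\ell_2$, unique positive weights $\mu_1,\mu_2$ reproduce the prescribed $K_S$ and $k_S$.

The limiting value of $k[a/2]$ is $\sum_i\mu_i/(2+\ell_i)$, which is continuous in $\lambda$. It tends to $k_S/2$ as $\lambda\to0$ and to $k_S/(1+\kappa_S)$ as $\lambda\to1$.

Treat the triplet channel in the same way on two further configurations. The supports of $a$ and $b$ are disjoint, so by Eq. (22) the two limiting contributions to $\Gamma$ add. This gives the interior of the interval, and a diagonal sequence gives its endpoints. Result 2 is proved.

The correction factor in Eq. (15) cannot be omitted. In Eq. (22), take two equally weighted configurations with $a=(a_0,0)$ and $b=(0,a_0)$. One finds

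$$
\delta=\frac{a_0}{4\gamma+a_0},\qquad\Gamma=\frac{a_0}2=\frac{\Gamma_*}{1-\delta}.
$$

The factor is thus optimal up to the logarithm, and the threshold $\delta=1$ is exact. The example also shows that slow motion can give dephasing far above the Jones–Hore value.

## V. Extension to more general cases

### A. Application to experiment

For $k_T=0$, Result 2 states that, at any speed of motion,

$$
\frac{k_S}{2}\le\Gamma\le\frac{k_S}{1+\kappa_S}<k_S . \tag{24}
$$

No finite network of this kind attains the Jones–Hore rate. The upper bound needs only the area and the initial slope of the singlet survival curve. If $\kappa_S=1/2$, for example, recombination accounts for at most $2k_S/3$ of the dephasing, however complicated the network. The initial slope must be resolved for this test, since a missed fast transient makes $\kappa_S$ appear too large.

Equation (24) also clarifies what Ref. [3] can establish. Suppose recombination passes through one reactive configuration. Then the upper bound is an equality, and a measured rate $\Gamma_{\rm obs}\ge\Gamma$ implies $\kappa_S\ge k_S/\Gamma_{\rm obs}-1$. With two reactive configurations no such inference is possible, because Haberkorn's value can be approached at every $\kappa_S$.

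### B. Variant models

#### 1. Driven networks

Consider kinetic networks with $J=0$ that need not obey detailed balance. For $0<\kappa_\alpha<1$, define $X_\alpha>0$ by $\kappa_\alpha=(1-e^{-X_\alpha})/X_\alpha$.

**Result 3.** *Along any sequence of such networks with $\gamma\to\infty$, for which each channel present has limiting values $k_\alpha>0$ and $0<\kappa_\alpha<1$,*

$$
\limsup\Gamma\le\sum_{\alpha}\frac{k_\alpha}{1+e^{-X_\alpha/2}}, \tag{25}
$$

*where the sum runs over the channels present. Some sequence attains this bound.*

The proof is in Appendix B. Since $\sinh(X/2)>X/2$, we have $e^{-X_\alpha/2}<\kappa_\alpha$. The bound (25) is therefore strictly larger than $\Gamma_*$, but still below $k_S+k_T$. Within fast kinetic networks without exchange, a dephasing rate above $\Gamma_*$ signals broken detailed balance.

#### 2. Reactive exchange

At second order, the recombination rate and the reactive exchange splitting are both proportional to the squared electronic coupling [9]. If the configuration modulates only this coupling, then $J_x=\theta a_x$ for a constant $\theta$.

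Take a kinetic network of this type with detailed balance, $b=0$ and $k_S>0$. Then $\Gamma+i\omega=k[sa]$ with $s=\frac12+i\theta$.

The equation $(A+sa)f=k$ gives $f=1-sG(af)$ and $k=s\langle af\rangle$. Solving for $\sqrt a\,f$ yields

$$
k[sa]=s\big\langle\sqrt a,\,(1+s\sqrt a\,G\sqrt a)^{-1}\sqrt a\big\rangle=\sum_i\frac{\mu_is}{1+s\ell_i}. \tag{26}
$$

Here the $\ell_i\ge0$ are the eigenvalues of $\sqrt a\,G\sqrt a$, and the $\mu_i\ge0$ are the spectral weights of $\sqrt a$. We now use this representation as Bergman and Milton did for composite dielectrics [14].

Dividing Eq. (26) by its value at $s=1$ shows that $(\Gamma+i\omega)/k_S$ is a convex combination of the points

$$
z(\ell)=\frac{s(1+\ell)}{1+s\ell},\qquad\ell\ge0 .
$$

Conversely, Eq. (23) also holds for complex $s$, so every such combination is a limit of fast networks.

For $\theta\ne0$, the map $z$ sends the real line to the circle through $z(-1)=0$, $z(0)=s$ and $z(\infty)=1$. Its centre has real part $1/2$ and its radius is $(1+4\theta^2)/(8|\theta|)$. The arc $\ell\ge0$ contains the rightmost point of the circle exactly when $|\theta|\ge1/2$. This proves the following.

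**Result 4.** *For $\theta\neq0$, the closure of the set of attainable values of $(\Gamma+i\omega)/k_S$ is the region between this arc and the chord from $s$ to $1$. In particular,*

$$
\sup\frac{\Gamma}{k_S}=
\begin{cases}1,&|\theta|\le1/2,\\[2pt] \dfrac{(1+2|\theta|)^2}{8|\theta|},&|\theta|>1/2 .\end{cases} \tag{27}
$$

The Jones–Hore rate thus remains an upper limit exactly as long as $|J_x|\le a_x/2$.

#### 3. Coherent electron transfer

Haberkorn's value remains a lower bound, up to the accuracy of the reduction, for every network (3). Precisely,

$$
k_d\ge-22\,\Lambda^2/\gamma . \tag{28}
$$

To see this, assume $\Lambda>0$, set $H=0$, and let $\epsilon_0=\Lambda/\gamma$. Result 1, applied to one block at a time, gives $|c_{\alpha\beta}(t)-e^{-r_{\alpha\beta}t}|\le4\epsilon_0$. Positivity of $\rho(t)$ gives $|c_{ST}|^2\le c_{SS}c_{TT}$.

At $t=1/\Lambda$, both $e^{-k_St}$ and $e^{-k_Tt}$ are at least $1/e$. Hence

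$$
e^{-\Gamma t}\le e^{-(k_S+k_T)t/2}\,(1+8e\epsilon_0).
$$

Taking logarithms and using $8e<22$ gives Eq. (28).

## VI. Summary and Discussion

We have extended the quantum-walk derivation of the reaction operator from one configuration to an arbitrary finite network. The reduced dynamics has the form (1), with error at most $4\epsilon$ at all times and with no expansion in the local couplings.

For fast kinetic networks with detailed balance and no exchange, the dephasing rate ranges exactly over $[(k_S+k_T)/2,\Gamma_*]$. The result of Ref. [4] is the lower endpoint, and the limiting cases of Ref. [5] lie at the endpoints. Driving and reactive exchange enlarge the range by amounts that we have also determined sharply.

Our model is Markovian and its configurations are classical. It therefore complements the perturbative treatment of a quantum nuclear bath in Ref. [9], and does not contain it. We have assumed a stationary initial distribution of configurations, and Zeeman and hyperfine interactions that do not depend on the configuration. Results 2–4 concern irreversible elementary steps. For coherent intermediates we have the reaction operator and the lower bound (28), but the upper limit of $\Gamma$ remains open.

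## Appendix A: Error of the reduced equation

### 1. The effective generator

All norms here derive from the inner product $\sum_x\pi_x{\rm Tr}\,u_x^\dagger u_x'$, with the trace over electronic and spin indices. Embed spin operators by the isometry $(E\xi)_x=P_0\otimes\xi$, and put $\Pi=1-EE^\dagger$. Equations (3) and (4) become

$$
\dot u=-(M+B)u,\qquad u(0)=E\rho_0,\qquad\rho=E^\dagger u ,
$$

where $B=i[P_0\otimes H,\cdot\,]$. This operator is skew-adjoint and has $\|B\|\le h$. With $B_s=i[H,\cdot\,]$, it satisfies $BE=EB_s$ and $E^\dagger B=B_sE^\dagger$.

We first show that

$$
{\rm Re}\langle u,Mu\rangle\ge\gamma\|\Pi u\|^2 . \tag{A1}
$$

The terms containing $W_x^\alpha$ are skew-adjoint and do not contribute. The dephasing and hopping terms contribute nonnegative amounts. Damping multiplies the electronic element $(j,l)$ of block $\alpha\beta$ by $(D^\alpha_{xj}+D^\beta_{xl})/2\ge0$, which is at least $\gamma$ unless $j=l=0$. For the element $(0,0)$, the first condition in Eq. (6) controls the part that varies with $x$. Adding these contributions gives Eq. (A1).

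It follows that $\Pi M\Pi$ is invertible on the range of $\Pi$. Define

$$
F=(\Pi M\Pi)^{-1}\Pi ME,\qquad\Phi=E-F,\qquad R=E^\dagger M\Phi .
$$

Then $M\Phi=ER$ and $E^\dagger\Phi=1$, and these two equations determine $\Phi$ and $R$ uniquely. On each spin block they reduce to Eq. (7). Thus $R=-\mathcal L$ and $\|R\|=\Lambda$.

By Eq. (A1), any purely imaginary eigenvalue of $M_{\alpha\beta}$ has eigenvector $e_0$, and therefore equals $r_{\alpha\beta}$. If ${\rm Re}\,r_{\alpha\beta}>0$ there is no such eigenvalue. Then $\int_0^\infty c_{\alpha\beta}\,dt=\langle e_0,M_{\alpha\beta}^{-1}e_0\rangle$, which is Eq. (8).

The same construction for $M^\dagger$ gives $\tilde F$ and $\tilde\Phi$ with $M^\dagger\tilde\Phi=ER^\dagger$. Applying Eq. (A1) to $\Phi\xi$ and to $\tilde\Phi\xi$ gives

$$
\gamma\|F\xi\|^2\le{\rm Re}\langle\xi,R\xi\rangle,\qquad\gamma\|\tilde F\xi\|^2\le{\rm Re}\langle\xi,R\xi\rangle . \tag{A2}
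$$

Hence $\|F\|,\|\tilde F\|\le\sqrt\epsilon$ and $\|\Phi\|\le\sqrt{1+\epsilon}$. With $L=R+B_s$, both $e^{-Lt}$ and $e^{-(M+B)t}$ are contractions, and $\rho_{\rm eff}(t)=e^{-Lt}\rho_0$.

### 2. The accumulated error

Normalise $\|\rho_0\|=1$ and put $\chi=\Pi u$. Equation (A1) gives $d\|u\|^2/dt\le-2\gamma\|\chi\|^2$. Likewise, Eq. (A2) controls the loss of norm under $e^{-L^\dagger t}$. Therefore, for every $\zeta$,

$$
\int_0^\infty\|\chi(t)\|^2dt\le\frac1{2\gamma},\qquad\int_0^\infty\|\tilde Fe^{-L^\dagger t}\zeta\|^2dt\le\frac{\|\zeta\|^2}{2\gamma}. \tag{A3}
$$

Consider $\sigma=\tilde\Phi^\dagger u=\rho-\tilde F^\dagger\chi$, which has $\sigma(0)=\rho_0$. Using $\tilde\Phi^\dagger M=RE^\dagger$ and $\tilde F^\dagger E=0$, we find

$$
\dot\sigma=-L\rho+\tilde F^\dagger B\chi=-L\sigma+\tilde F^\dagger B\chi-L\tilde F^\dagger\chi .
$$

For any unit vector $\xi$, variation of constants gives

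$$
\langle\xi,\sigma(t)-\rho_{\rm eff}(t)\rangle=\int_0^t\Big[\langle\tilde Fe^{-L^\dagger(t-t')}\xi,B\chi(t')\rangle-\langle\tilde Fe^{-L^\dagger(t-t')}L^\dagger\xi,\chi(t')\rangle\Big]dt' .
$$

The Cauchy–Schwarz inequality and Eq. (A3) now yield

$$
\|\sigma(t)-\rho_{\rm eff}(t)\|\le\frac{h+\|L\|}{2\gamma}\le\epsilon . \tag{A4}
$$

### 3. The instantaneous error

It remains to bound $\rho-\sigma=\tilde F^\dagger\chi$. Write $u=u_1+u_2$, where $u_1$ and $u_2$ evolve from $\Phi\rho_0$ and $F\rho_0$. Contractivity gives $\|u_2\|\le\sqrt\epsilon$ and $\|u_1\|\le\sqrt{1+\epsilon}$.

Since $M+B$ commutes with its own propagator,

$$
\|(M+B)u_1(t)\|\le\|ER\rho_0+B\Phi\rho_0\|\le\gamma\epsilon\sqrt{1+\epsilon}.
$$

By Eq. (A1),

$$
\gamma\|\Pi u_1\|^2\le{\rm Re}\langle u_1,(M+B)u_1\rangle\le\gamma\epsilon(1+\epsilon).
$$

Thus $\|\chi\|\le\sqrt\epsilon\,(1+\sqrt{1+\epsilon})$ and $\|\rho-\sigma\|\le\epsilon\,(1+\sqrt{1+\epsilon})$.

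Adding Eq. (A4) bounds the total error by $\epsilon(2+\sqrt{1+\epsilon})$, which is at most $4\epsilon$ for $\epsilon\le3$. For $\epsilon>3$, contractivity already bounds the error by $2$. This proves Result 1.

## Appendix B: Networks without detailed balance

### 1. Upper bound

Define a continuous function $\varphi$ on $[0,1]$ by

$$
\varphi\Big(\frac{1-e^{-X}}{X}\Big)=\frac{1-e^{-X/2}}{X},\qquad0<X<\infty ,
$$

with $\varphi(0)=0$ and $\varphi(1)=1/2$. Differentiating with respect to $X$ gives

$$
\varphi'=\frac{\int_0^X\frac14e^{s/2}\,se^{-s}\,ds}{\int_0^Xse^{-s}\,ds}.
$$

This is a weighted mean of an increasing function over $[0,X]$, so it increases with $X$. The argument of $\varphi$ decreases with $X$. Hence $\varphi$ is concave.

Let $Y_S$ and $Y_T$ be the integrals of $a$ and $b$ along a stationary hopping trajectory of duration $t$. Then $\mathbb EY_\alpha=K_\alpha t$, and the Feynman–Kac formula gives

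$$
c_{\alpha\beta}(t)=\mathbb E\,e^{-(Y_\alpha+Y_\beta)/2}.
$$

We use $1-e^{-(Y_S+Y_T)/2}\le\sum_\alpha(1-e^{-Y_\alpha/2})$. In each term, we apply Jensen's inequality with the probability measure weighted by $Y_\alpha/(K_\alpha t)$. The result is

$$
1-c_{ST}(t)\le\sum_\alpha K_\alpha t\;\varphi\Big(\frac{1-c_{\alpha\alpha}(t)}{K_\alpha t}\Big). \tag{B1}
$$

Jensen's inequality also gives $c_{ST}\ge e^{-(K_S+K_T)t/2}$, so $\Gamma\le(K_S+K_T)/2$ by Eq. (8). Along the sequence in Result 3, $\Lambda$ is therefore bounded and $\Lambda/\gamma\to0$.

Pass to a subsequence on which $\Gamma$ converges. By Result 1 with $H=0$, the curves in Eq. (B1) tend to exponentials at each fixed $t$. Dividing by $t$ and letting $t\to0$ gives $\Gamma\le\sum_\alpha K_\alpha\varphi(\kappa_\alpha)$, which is Eq. (25).

### 2. Attainability

For each channel, attach to an inert configuration $0$ a directed loop through $n$ further configurations. Loop $\alpha$ is entered at rate $\beta_\alpha=K_\alpha/X_\alpha$, and each later step has rate $n\Omega$. On this loop, only channel $\alpha$ reacts, at rate $\Omega X_\alpha$.

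The stationary flux round the loop is $j_\alpha=\pi_0\beta_\alpha$, and the loop has total weight $j_\alpha/\Omega$. Summing differences along each loop gives

$$
\langle|g-\langle g\rangle|^2\rangle\le\sum_x\pi_x|g_x-g_0|^2\le\sum_\alpha\frac{nj_\alpha}{\Omega}\sum_{\text{edges of }\alpha}|\Delta g|^2=\frac{2n}{\Omega}\,{\rm Re}\langle g,Ag\rangle .
$$

Thus $\gamma\ge\Omega/(2n)$, which diverges as $\Omega\to\infty$.

In this limit the mean local rates tend to the prescribed $K_\alpha$, and a passage round a loop takes no time. If the local rate is multiplied by $s$, the pair survives a passage with probability $(1+sX_\alpha/n)^{-n}$. Equation (8) then gives

$$
k_\alpha\to\beta_\alpha\big[1-(1+X_\alpha/n)^{-n}\big],\qquad\Gamma\to\sum_\alpha\beta_\alpha\big[1-(1+X_\alpha/2n)^{-n}\big].
$$

Letting $n\to\infty$ along a diagonal sequence reproduces the prescribed $k_\alpha$ and $\kappa_\alpha$, and gives equality in Eq. (25).
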